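\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\B{\{0,1\}}
\def\ii{\mathrm{i}}
\def\cP{\mathcal{P}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\sn}[1]{\|\widehat{#1}\|_1}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Shorter seeds for real and complex product tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct pseudorandom generators for products of $k$ bounded functions
that read disjoint, unknown sets of at most $m$ out of $n$ bits.
For real-valued functions and error $\eps$, the seed length is
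\[
  O\bigl(m+\log k+\log\log n+\log(1/\eps)(\log^2 m+\log\log k)\bigr).
\]
This is optimal up to a constant factor for constant error, and remains so down
to error $2^{-\tilde\Omega(m+\log k)}$. The generator of Lee (CCC 2019) loses a
factor $(\log m+\log\log n)^2$ even for constant error.
For read-once $\mathbb F_2$-polynomials we obtain seed length
$O(\log n+\log(1/\eps)\log\log(1/\eps))$.

For complex-valued functions we obtain seed length
$m^3\cdot\tilde O(m+\log(k/\eps))+O(\log\log n)$. When $m$ is constant and
$\eps=1/n$ this is $\tilde O(\log n)$, while earlier generators need
$\Omega(\log^2 n)$ bits already for $m=2$. The proof rests on a dimension
reduction for the characteristic function of an arbitrary low-degree polynomial.
\end{abstract}

\section{Introduction}

A product test splits its input into groups of bits, applies a bounded function
to each group, and multiplies the results.

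\begin{definition}[Product tests]
A \emph{product test} with $k$ factors of input length $m$ is a function
$f(x)=\prod_{i\le k}f_i(x_{I_i})$ on $\B^n$, where the sets $I_i\subseteq[n]$ are
pairwise disjoint and have size at most $m$, and the $f_i$ are complex-valued
with $|f_i|\le1$. It is \emph{real} if the $f_i$ are real-valued, and
\emph{Boolean} if they take values in $\{-1,1\}$.
\end{definition}

A generator $G$ \emph{fools} $f$ with error $\eps$ if $|\E f(G)-\E f(U)|\le\eps$,
where $U$ is uniform. The generator does not know the sets $I_i$. It is
\emph{explicit} if it runs in time polynomial in $n$ and its seed length.
In this introduction $m,k\ge2$, $\eps\le1/4$, and $\tilde O(s)$ means
$s\cdot\log^{O(1)}s$.

Gopalan, Kane and Meka~\cite{GKM18} gave a nearly optimal generator for the case
of known sets $I_i$. The study of unknown sets began in~\cite{HLV18,LV20}. The
class contains combinatorial rectangles, checkerboards and read-once polynomials
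in any variable order, and it is a step in the generator for width-3 branching
programs~\cite{MRT19}. For Boolean tests, Lee~\cite{Lee19} obtained seed length
\begin{equation}\label{eq:lee}
  O\bigl(m+\log(n/\eps)\bigr)\cdot\bigl(\log m+\log\log(n/\eps)\bigr)^2 .
\end{equation}
Two later works extend this result. Doron, Hatami and Hoza~\cite{DHH20} achieved
$O(\log n)+\tilde O(\log(1/\eps))$ for read-once depth-2 formulas with parity
gates, which include read-once polynomials. Lee and Viola~\cite{LV25} achieved
nearly optimal seed length for block products over any fixed finite commutative
group. To our knowledge, \eqref{eq:lee} has not been improved for arbitrary
Boolean factors, and no nearly optimal generator was known for arbitrary complex
factors with $m\ge2$. We make progress on both questions.

\paragraph{Real product tests.}
Our first generator removes the extra factor in~\eqref{eq:lee} from every term
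except the one for the error.

\begin{restatable}{theorem}{thmreal}\label{thm:real}
There is an explicit generator that fools real product tests with $k$ factors of
input length $m$ with error $\eps$ and seed length
\[
  O\bigl(m+\log k+\log\log n+\log(1/\eps)(\log^2 m+\log\log k)\bigr).
\]
\end{restatable}

If $\log(1/\eps)\le(m+\log k)/\log^2(m+\log k)$, the seed length is
$O(m+\log k+\log\log n)$. This is optimal for $n\ge mk$. Indeed, consider a
generator with $s$ possible outputs. If $s<2^{m-1}$, it misses most patterns on
the first $m$ bits. If $s<k$, some nonempty parity of at most $k$ bits is
constant on its outputs. If $2^s<n$, two of its output bits are always equal.

The bound of Theorem~\ref{thm:real} is never worse than~\eqref{eq:lee}. It does
not improve on~\eqref{eq:lee} when $m$ and $\log(1/\eps)$ are both
$\Theta(\log n)$. For two well-studied subclasses we can say more.

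\begin{restatable}{corollary}{correal}\label{cor:real}
There are explicit generators with error $\eps$ and the following seed lengths.
\begin{enumerate}
\item $O(m+\log\log n+\log(1/\eps)\log^2m)$, for product tests with any number of
$[0,1]$-valued factors of input length $m$.
\item $O(\log n+\log(1/\eps)\log\log(1/\eps))$, for read-once
$\mathbb F_2$-polynomials of any degree.
\end{enumerate}
\end{restatable}

The first item covers unordered combinatorial rectangles. The second improves on
both~\cite{Lee19} and~\cite{DHH20}. At $\eps=1/n$ it gives
$O(\log n\log\log n)$ in place of $O(\log n(\log\log n)^2)$.

\paragraph{Complex product tests.}
The generators of~\cite{HLV18,LV20,FK18} allow complex factors. Their seed length
is $\Omega(\log^2n)$ already for $m=2$, $k=n/2$ and $\eps=1/n$. The bound
in~\cite{LV25} grows with the order of the group, so it does not handle phases
of size $1/\sqrt k$. We obtain a nearly quadratic improvement for small $m$.

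\begin{restatable}{theorem}{thmcomplex}\label{thm:complex}
There is an explicit generator that fools product tests with $k$ factors of input
length $m$ with error $\eps$ and seed length $O(m^3L\log^5L+\log\log n)$, where
$L=m+\log(k/\eps)$.
\end{restatable}

This is nearly optimal for $m\le(\log\log(k/\eps))^{O(1)}$. We do not know how to
remove the factor $m^3$. As in~\cite{GKM18}, complex tests give access to
thresholds. The next corollary includes read-once polynomial threshold functions
of degree $m$, in any order.

\begin{restatable}{corollary}{corcomplex}\label{cor:complex}
The seed length in Theorem~\ref{thm:complex} also suffices to fool, with error
$\eps$, the indicator of $\sum_{i\le k}g_i(x_{I_i})\ge\tau$ for arbitrary real
functions $g_i$ on disjoint sets of at most $m$ bits and any real $\tau$.
\end{restatable}

\paragraph{Fourier spectrum.}
Let $W_{1,d}[f]:=\sum_{|S|=d}|\hat f_S|$. Lee~\cite{Lee19} proved that
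$W_{1,d}[f]=O(m)^d$ for real product tests. We use the following exact form of
that bound. The case $k=1$ is a theorem of Defant, Masty\l o and
P\'erez~\cite{DMP18}, and we only observe that it passes to products.

\begin{restatable}{theorem}{thmfourier}\label{thm:fourier}
Let $z=2^{1/m}-1$. Every real product test of input length $m$ satisfies
$\sum_dW_{1,d}[f]z^d\le1$. In particular $W_{1,d}[f]\le z^{-d}\le(m/\ln2)^d$.
No smaller base than $1/z$ works for all $k$ and $d$.
\end{restatable}

\subsection{Techniques}

\paragraph{Real tests.}
Like~\cite{Lee19}, we iterate pseudorandom restrictions~\cite{AW89,GMRTV12},
halving $m$ in each round, and we analyze a round with the decomposition of
Forbes and Kelley~\cite{FK18}. That decomposition has one error term per factor,
so it is normally cut off at degree $\log(k/\eps)$ or more. Each unit of degree
costs $\log m$ bits of seed. We cut off at degree $O(\log(1/\eps))$ instead. To do
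so, we first set aside the factors that are extremely biased. By
hypercontractivity their product is almost constant after noise is added, and
only $\mathrm{poly}(1/\eps)$ other factors need to be considered.

Tests with very many factors are handled by one sparse restriction, an idea of
Meka, Reingold and Tal~\cite{MRT19} that was refined in~\cite{LV25}. We give a
version that works down to constant $m$ and whose cost shrinks with $m$. The
terms of the cost that do not involve $\eps$ then form a geometric series.

\paragraph{Complex tests.}
A complex factor can be nonconstant and yet have arbitrarily small variance, so
the number of factors can no longer be tied to $m$. We follow the outline
of~\cite{GKM18}: treat small and large total variance separately, and repeatedly
hash $n$ variables into $\sqrt n$. The difficulty is that, when the sets $I_i$
are unknown, hashing makes the factors overlap. We therefore give up the product
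structure. We write the test as $e^{\ii P}$ and use only that $P$ is a real
polynomial of low degree and bounded variance.

A \emph{folding} into $B$ variables is a map $\varphi\colon\B^B\to\B^n$ of the form
$\varphi(y)_j=D_j+y_{h(j)}\pmod 2$. We write $P_\varphi:=P\circ\varphi$. Folding
does not increase degree, and a composition of foldings is a folding.

\begin{restatable}{theorem}{thmfold}\label{thm:fold}
There is a constant $C$ with the following property. Let $r,M\ge1$, $L\ge4r+C$,
$n\le2^L$ and $\Lambda=2^{Cr\log^2L}$. There is an explicit random folding
$\varphi$ into at most $(M\Lambda)^C$ variables, with seed length $O(rL\log L)$,
such that every real polynomial $P$ of degree at most $r$ on $\B^n$ satisfies:
\begin{enumerate}
\item if $\Var P\le M^2$, then
$|\E_{\varphi,y}e^{\ii P_\varphi(y)}-\E e^{\ii P}|\le2^{-L}$ for uniform $y$;
\item $\Pr_\varphi[\|P_\varphi\|_2>\Lambda\|P\|_2]\le2^{-L}$.
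\end{enumerate}
\end{restatable}

The proof splits the variables into groups, as is common in replacement
arguments~\cite{MZ13}. We telescope over the groups so that each error term
singles out only a few of them. On those groups the test is close to a polynomial
of low degree, whose second moment can be computed under bounded independence.

\paragraph{Organization.}
Section~\ref{sec:fourier} proves Theorem~\ref{thm:fourier}.
Section~\ref{sec:prg} constructs the generators. Section~\ref{sec:fold} proves
Theorem~\ref{thm:fold}, which is used for Theorem~\ref{thm:complex}.

\section{Fourier spectrum of product tests}\label{sec:fourier}

\thmfourier*

\begin{proof}
The sum $\sum_S|\hat f_S|z^{|S|}$ is multiplicative over disjoint inputs, so it
suffices to treat one factor $g$. We argue as in~\cite{DMP18}. Negating $g$ if
necessary, let $\mu=\E g\ge0$. As $1-g\ge0$, every nonconstant coefficient of $g$
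has magnitude at most $1-\mu$. So the sum is at most
$\mu+(1-\mu)((1+z)^m-1)=1$.

Equality holds for the OR of $m$ bits. Hence, for a product $f$ of $k$ such ORs,
the numbers $W_{1,d}[f]z^d$ form the distribution of a sum of $k$ independent
copies of a nonnegative integer variable that is not always zero. Each of these
numbers tends to $0$ as $k\to\infty$, while their sum is $1$. By dominated
convergence this rules out any bound $W_{1,d}[f]=O(b^d)$ with $bz<1$ that is
uniform in $k$.
\end{proof}

\section{Pseudorandom generators}\label{sec:prg}

Logarithms are in base two. Addition of strings and $\wedge$ are bitwise XOR and
AND, and we identify a string with its support. The norm
$\sn F:=\sum_S|\hat F_S|$ is submultiplicative and equals $1$ for a conjunction.

We call a string \emph{$\delta$-biased} if every nonempty parity of at most $N$
of its bits has expectation at most $\delta$ in magnitude, where $N$ bounds the
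number of bits involved in the test at hand. Such a string fools every function
$F$ of those bits with error $\delta\sn F$. It can be sampled from
$O(\log(N/\delta)+\log\log n)$ bits, where $n$ is its length~\cite{NN93}.

A \emph{$\delta$-biased pair $(Y,T)$ of density $p=2^{-u}$} is obtained from a
$\delta$-biased string of length $(1+u)n$. The first $n$ bits form $Y$, and each
bit of $T$ is the AND of its own $u$ further bits. The pair is \emph{ideal} if the
underlying string is uniform. A function of $(Y_j,T_j)_{j\in I}$ with $|I|\le m$
and magnitude at most $b$ has $\sn F\le6^mb$ in the underlying bits, as one sees
by summing over the patterns of $(Y,T)$ on $I$. We call a factor \emph{crowded}
if $|T\cap I_i|\ge2$. This has ideal probability at most $m^2p^2$.

\begin{fact}[Hypercontractivity, see~\cite{OD14}]\label{fact:hyp}
If $P$ is real of degree at most $r$ and $q\ge2$, then
$\|P\|_q\le(q-1)^{r/2}\|P\|_2$ and $\Pr[|P|\ge\|P\|_2/2]\ge9^{-r}/2$.
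If $a$ is $\B$-valued, then $\sum_S\hat a_S^22^{-|S|}\le(\E a)^{4/3}$.
\end{fact}

\begin{fact}\label{fact:tail}
Let $X=\sum_iX_i$, where the $X_i\in[0,1]$ are functions of disjoint sets of bits.
Let $\mu$ be the mean of $X$ on uniform bits, and let $\sum_i\sn{X_i}\le R$.
On a $\delta$-biased string, for every even $q\ge4$ and $a>0$,
\begin{equation}\label{eq:tail}
 \Pr[|X-\mu|\ge a]\le8\bigl(q(\mu+q)/a^2\bigr)^{q/2}+\delta(2R/a)^q .
\end{equation}
If the $X_i$ are $\B$-valued, then for every integer $t\ge1$,
\begin{equation}\label{eq:count}
 \Pr[X\ge t]\le(e\mu/t)^t+\delta(eR/t)^t .
\end{equation}
\end{fact}
\begin{proof}
Apply Markov's inequality to $(X-\mu)^q$ and to $\binom Xt$. On uniform bits their
means are at most $8(q\mu+q^2)^{q/2}$~\cite{BR94} and $\mu^t/t!$. Their Fourier
$1$-norms are at most $(2R)^q$ and $R^t/t!$.
\end{proof}

We make two standard reductions. First, a $[-1,1]$-valued function is an average
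of $\{-1,1\}$-valued ones, and a function into the unit disk is an average of
functions into the unit circle. Averaging independently in each factor, we may
assume that real tests are Boolean and that complex factors have modulus one.

Second, we may assume $n=O((mk)^2/\eps)$, at a cost of
$O(\log(mk/\eps)+\log\log n)$ bits of seed. Let $n'\ge(mk)^2/\eps$ be a power of
two. Read a map $h\colon[n]\to[n']$ off a string that has bias $1/n'$ on parities
of at most $2\log n'$ bits, and set $x_j=x'_{h(j)}$. Two given positions collide
with probability at most $2/n'$. So with probability $1-\eps$ the map is injective
on $\bigcup_iI_i$, and then the test in $x'$ has the same parameters and mean.

\subsection{Small bias plus noise}

A \emph{signed conjunction} is a constant $\pm1$ or a function $\pm(-1)^a$, where
$a$ is a conjunction of literals. Signed conjunctions are closed under shifts and
restrictions.

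\begin{lemma}\label{lem:noise}
There is a constant $C$ such that the following holds for all integers
$\lambda\ge1$ and $m\ge2$. Let $f$ be a Boolean product test with $k$ factors of
input length $m$. Let $(D,T)$ be a $\delta$-biased pair of density $1/2$, where
$\log(1/\delta)\ge C(m+\log k+\lambda\log m)$. Then
\[
 |\E f(D+T\wedge U)-\E f|=O(2^{-\lambda}).
\]
If all factors are signed conjunctions, $\lambda\log m$ may be replaced by
$\lambda$.
\end{lemma}

\begin{proof}
For a function $F$ define
\[
 \tilde F(D,T):=\E_UF(D+T\wedge U)
 =\sum_S\hat F_S\,\chi_S(D)\,\mathbf 1[S\cap T=\emptyset].
\]
The map $F\mapsto\tilde F$ is multiplicative over disjoint inputs and increases
neither the Fourier $1$-norm nor the maximum. For an ideal pair,
$\E\tilde F=\E F$ and $\E\tilde F^2=\sum_S\hat F_S^22^{-|S|}$. All estimates below
that are stated for the biased pair hold for the ideal pair too.

Up to sign, $f_i=1-2a_i$ with $a_i\in\B$ and $\alpha_i:=\E a_i\le1/2$. Call $f_i$
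\emph{light} if $\alpha_i\le2^{-9\lambda}$ and \emph{heavy} otherwise.

\medskip\noindent\emph{Light factors.}
Let $J$ be a set of light factors with $A:=\sum_{i\in J}\alpha_i\le\lambda+1$, and
put $b_i:=2\tilde a_i\in[0,2]$. For an ideal pair the $b_i$ are independent with
means $2\alpha_i$, and Fact~\ref{fact:hyp} gives
\[
 \E\Bigl(\sum_Jb_i-2A\Bigr)^2\le\sum_J\E b_i^2\le4A\cdot2^{-3\lambda}
 \le4\cdot4^{-\lambda}.
\]
The functions $(\sum_Jb_i-2A)^2$ and $\sum_Jb_i^2$ have Fourier $1$-norm at most
$(4k2^m)^2$. So both have mean $O(4^{-\lambda})$ for the biased pair. Since
$|1-b-e^{-b}|\le b^2/2$ for $b\ge0$, and $|1-b_i|\le1$, we get
\begin{equation}\label{eq:light}
 \E\Bigl|\prod_J\tilde f_i-e^{-2A}\Bigr|
 \le\frac12\E\sum_Jb_i^2+\E\Bigl|\sum_Jb_i-2A\Bigr|=O(2^{-\lambda}).
\end{equation}
If the light $\alpha_i$ sum to more than $\lambda$, choose $J$ with
$\lambda\le A\le\lambda+1$. Then $\E|\tilde f|=O(2^{-\lambda})$ for both pairs and
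we are done. Otherwise let $J$ contain all light factors.

\medskip\noindent\emph{Heavy factors.}
We choose a number $z<1$ and a weight $\omega(S)$, additive over the sets $I_i$,
such that every product $F$ of some of the factors satisfies
\begin{equation}\label{eq:weights}
 \sum_S|\hat F_S|z^{\omega(S)}\le1
 \qquad\text{and}\qquad
 \sum_S\hat F_S^22^{-|S|}(4/3)^{\omega(S)}\le1 .
\end{equation}
In general take $\omega(S)=|S|$ and $z=1/(2m)$, and use Theorem~\ref{thm:fourier}
and Parseval's identity. For signed conjunctions, let $I_i$ be exactly the set of
variables of $f_i$, and take $\omega(S)=\sum_{i:S\cap I_i\ne\emptyset}|I_i|$ and
$z=1/2$. It suffices to check one factor on $u\ge1$ variables. Its constant
coefficient has magnitude $1-2^{1-u}$ and all others have magnitude $2^{1-u}$. The
first inequality follows at once. The second follows from Parseval's identity and
$((3/2)^u-1)(4/3)^u\le2^u-1$.

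Let $k_0:=\lambda2^{9\lambda+1}$. Let $F$ be the product of the heavy factors, or
of the first $k_0$ of them if there are more. Number these factors $1,2,\dots$,
and write $F^{\le i}$ and $F^{>i}$ for the partial products. Choose $d=O(\lambda)$
with $k_0(3/4)^{d/2}\le2^{-\lambda}$. Following~\cite{FK18}, write
\[
 F=H_0+\sum_{i\ge1}H_iF^{>i}.
\]
Here $H_0$ consists of the Fourier terms of $F$ with $\omega(S)<d$, and $H_i$
consists of the terms of $F^{\le i}$ with $\omega(S\setminus I_i)<d\le\omega(S)$.
By~\eqref{eq:weights}, $\sn{H_i}\le z^{-d}2^m$ for all $i\ge0$, and for $i\ge1$
the ideal mean of $\tilde H_i^2$ is at most $(3/4)^d$. Therefore
\[
 \E|\tilde F-\tilde H_0|\le\sum_{i\ge1}\E|\tilde H_i|
 \le k_0\bigl((3/4)^d+\delta z^{-2d}4^m\bigr)^{1/2}=O(2^{-\lambda}).
\]
Moreover the biased pair fools $\tilde H_0$ and $\tilde H_0^2$ with error
$4^{-\lambda}$.

If $F$ contains all heavy factors, these bounds and~\eqref{eq:light} show that
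$\E\tilde f=e^{-2A}\E F+O(2^{-\lambda})$ for both pairs, and we are done.
Otherwise $F$ has $k_0$ factors. For the ideal pair
$\E\tilde f_i^2\le1-2\alpha_i(1-\alpha_i)\le1-\alpha_i$, so
$\E\tilde H_0^2\le\E\tilde F^2\le e^{-2\lambda}$. Hence
$\E|\tilde f|\le\E|\tilde F|=O(2^{-\lambda})$ for both pairs.
\end{proof}

\subsection{Generator for real product tests}

\thmreal*

Fix an integer $\lambda\ge1$. For real $w>0$, let $\cP(m,w)$ be the class of
products $f_0f_1\cdots f_k$ of $\{-1,1\}$-valued functions on disjoint sets
$I_0,\dots,I_k$, where $k\le\lambda2^w$, $|I_0|\le2\lambda$, and $|I_i|\le m$ for
$i\ge1$. Allowing one long factor $f_0$ is a device from~\cite{MRT19}. The
\emph{conjunctive} version of the class requires $f_1,\dots,f_k$ to be signed
conjunctions. The next two lemmas hold for both versions. The first reduces $w$
and the second reduces $m$.

\begin{lemma}\label{lem:many}
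There is an integer constant $c_1$ such that the following holds for
$w\ge c_1m$. From an explicit generator $G'$ for $\cP(m,w)$ with error $\eps'$,
we obtain one for $\cP(m,1.2w)$ with error $\eps'+O(2^{-\lambda})$, using
$O(\lambda+w+\log\log n)$ more bits of seed.
\end{lemma}

\begin{proof}
Let $\delta=2^{-C(\lambda+w)}$ for a large constant $C$. Let $(Y,T)$ be a
$\delta$-biased pair of density $p=2^{-\lceil0.7w\rceil}$, and let $Z$ be an
independent $\delta$-biased string. The generator is $G'+Y+T\wedge Z$. The tests
involve at most $\lambda2^{O(w)}$ bits, which gives the seed length.

Let $f\in\cP(m,1.2w)$, with $f_1,\dots,f_k$ nonconstant. If $k\le\lambda2^w$, then
$G'$ fools every shift of $f$. Suppose $k>\lambda2^w$. Then
$|\E f|\le(1-2^{1-m})^k\le2^{-\lambda}$. After fixing $G'$ and absorbing the shift
into $f$, it remains to show that $|\E f(Y+T\wedge Z)|=O(2^{-\lambda})$.

Put $t=\lceil\lambda/w\rceil$, so that $\lambda\le wt\le\lambda+w$.
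By~\eqref{eq:count}, the probability that $10t$ of $f_1,\dots,f_k$ are crowded is
at most
\[
 (ewm^22^{-0.2w})^{10t}+\delta(ew6^m2^{1.2w})^{10t}=O(2^{-\lambda}).
\]
For each $i\ge1$, choose $j_i\in I_i$ and an assignment $\sigma_i$ to
$I_i\setminus\{j_i\}$ under which $f_i$ depends on bit $j_i$. Let $X_i$ indicate
that $j_i\in T$ and $Y$ agrees with $\sigma_i$. Each $X_i$ is a conjunction, and
the ideal mean of $X=\sum_iX_i$ is $\mu\ge kp2^{-m}\ge\lambda2^{w/4}$.
By~\eqref{eq:tail} with $q=16t\le\mu$,
\[
 \Pr[X\le\mu/2]\le8(128\cdot2^{-w/4})^{8t}+\delta(4\cdot2^{1.2w})^{16t}
 =O(2^{-\lambda}).
\]
As $\mu/2>10t$, except with probability $O(2^{-\lambda})$ fewer than $10t$ factors
are crowded and some uncrowded factor has $X_i=1$.

Fix such a pair and consider $f'(x)=f(Y+T\wedge x)$. The factor just found becomes
$\pm(-1)^{x_{j_i}}$, so $\E f'=0$. Every uncrowded factor becomes a character up
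to sign. The other factors, including $f_0$, involve at most
$2\lambda+10tm=O(\lambda+w)$ bits. So $\sn{f'}\le2^{O(\lambda+w)}$, and
$|\E f'(Z)|\le2^{-\lambda}$.
\end{proof}

\begin{lemma}\label{lem:halve}
Let $m\ge2$ and $w\le2c_1m$. From an explicit generator $G'$ for
$\cP(\lfloor m/2\rfloor,w)$ with error $\eps'$, we obtain one for $\cP(m,w)$ with
error $\eps'+O(2^{-\lambda})$, using $O(m+\lambda\log m+\log\log n)$ more bits of
seed. In the conjunctive version, $\lambda\log m$ may be replaced by $\lambda$.
\end{lemma}

\begin{proof}
The Fourier expansion of $f_0$ writes $f\in\cP(m,w)$ as a combination of Boolean
product tests with at most $k+2\lambda$ factors of input length $m$. The
coefficients have total magnitude at most $2^\lambda$, and the new factors are
signed conjunctions. Apply Lemma~\ref{lem:noise} with $2\lambda$ in place of
$\lambda$, noting that $\log(k+2\lambda)=O(m+\log\lambda)$. We obtain a pair of
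the stated seed length, with bias $\delta\le2^{-m-\lambda}$, whose noisy version
fools $\cP(m,w)$ with error $O(2^{-\lambda})$.

Take $c=8c_1+16$ independent such pairs $(D_a,T_a)$, and set
\[
 D=D_1+T_1\wedge D_2+\dots+T_1\wedge\dots\wedge T_{c-1}\wedge D_c,
 \qquad T=T_1\wedge\dots\wedge T_c .
\]
The generator is $D+T\wedge G'$. The class is closed under shifts and
restrictions, so $D+T\wedge U$ fools it with error $O(2^{-\lambda})$. We show that
$x\mapsto f(D+T\wedge x)$ lies in $\cP(\lfloor m/2\rfloor,w)$ except with
probability $2\cdot2^{-\lambda}$, which completes the proof.

For a set $S$ of relevant bits with $2\le|S|\le m+\lambda$, we have
$\Pr[S\subseteq T]\le(2^{-|S|}+\delta)^c\le2^{-c|S|/2}$. Thus
$\Pr[|T\cap I_0|>\lambda]\le4^\lambda2^{-c\lambda/2}\le2^{-\lambda}$. Call $i\ge1$
bad if $|T\cap I_i|>m/2$, and let $t=\lceil\lambda/m\rceil$. The probability of
$t$ bad indices is at most
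\[
 \binom kt2^{mt}2^{-cmt/4}\le\bigl(em\,2^{2c_1m+m-cm/4}\bigr)^t
 \le2^{-mt}\le2^{-\lambda}.
\]
If neither event occurs, the bad factors involve at most $(t-1)m<\lambda$ bits.
Merging them with $f_0$ leaves a long factor on at most $2\lambda$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $w_0=\max\{m,\log(k/\log(1/\eps))\}$ and $\lambda\ge\log(1/\eps)$, so that our
tests lie in $\cP(m,w_0)$. Starting from $(m,w_0)$, reduce the current parameters
$(m',w)$ as follows. If $w\ge1.2c_1m'$, use Lemma~\ref{lem:many} to pass to
$(m',w/1.2)$. Otherwise, if $m'\ge2$, use Lemma~\ref{lem:halve} to pass to
$(\lfloor m'/2\rfloor,w)$. We end with $m'=1$ and $w=O(1)$. Such a test involves
$O(\lambda)$ bits and has Fourier $1$-norm at most $2^\lambda$, so a
$4^{-\lambda}$-biased string fools it with error $2^{-\lambda}$.

Lemma~\ref{lem:many} is used $O(\log w_0)$ times and Lemma~\ref{lem:halve} at most
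$\log m$ times. So $\lambda=\log(1/\eps)+\log\log w_0+O(1)$ makes the total error
at most $\eps$. The terms $w$ and $m'$ in the costs form geometric series with sum
$O(w_0)$. After the initial hashing, the term $\log\log n$ in each step is
$O(\lambda+\log w_0)$. Including the hashing, the seed length is
\begin{equation}\label{eq:seed}
 O\bigl(w_0+\log\log n+\log(1/\eps)(\log^2m+\log w_0)\bigr).
\end{equation}
Since $w_0\le m+\log k$, the theorem follows. For products of signed conjunctions
the term $\log^2m$ in~\eqref{eq:seed} can be omitted.
\end{proof}

\correal*

\begin{proof}
For the first item, assume by averaging that the factors are $\B$-valued, and
discard those that are identically $1$. Each remaining factor has mean at most
$1-2^{-m}$. Use~\eqref{eq:seed} with $k=\lceil2^m\log(1/\eps)\rceil$, so that
$w_0\le m+1$. A test with more than $k$ factors lies between $0$ and the product
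of its first $k$ factors. That product has mean at most $\eps$ and is fooled, so
the error is at most $2\eps$.

For the second item, use the conjunctive generator with $k=n$ and
$m=\lceil\log(n/\eps)\rceil$. Its seed length is
$O(\log(n/\eps)+\log(1/\eps)\log\log(n/\eps))$, which is within the stated bound.
It fools the polynomial obtained by deleting the monomials of degree above $m$.
Let $a_i$ be the product of the first $m$ variables of the $i$th deleted monomial.
The deletion has no effect when $\prod_i(1-a_i)=1$. This product has mean at least
$1-\eps$. It is fooled too, because $1-a_i$ is the average of $1$ and
$(-1)^{a_i}$. The total error is $O(\eps)$. In both items, rescale $\eps$.
\end{proof}

\subsection{Generator for complex product tests}

\thmcomplex*

In this subsection we enlarge $L$ by a constant factor. After hashing we may then
assume that $k,n\le2^L$, that $L-4m$ exceeds any given constant, and that error
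$O(2^{-L})$ is enough.

The factors have modulus one. Let $v_i=1-|\E f_i|^2$ be the variance of $f_i$, and
call $V=\sum_iv_i$ the \emph{total variance}. Then $|\E f|\le e^{-V/2}$. Up to a
constant of modulus one, we can write
\begin{equation}\label{eq:phase}
 f_i=e^{\ii\theta_i},\qquad \E\theta_i=0,\qquad|\theta_i|\le2\pi,\qquad
 \E\theta_i^2\le5v_i ,
\end{equation}
where $\theta_i$ is a real function of the same bits. To see this, rotate $f_i$ so
that its mean is nonnegative. Its principal argument has magnitude at most
$\frac\pi2|f_i-1|$, and $\E|f_i-1|^2\le2v_i$. Now subtract the mean of the
argument.

The next lemma converts closeness of characteristic functions into bounds on
truncated moments.

\begin{lemma}\label{lem:transfer}
Let $P$ be a real function and $X$ a random input such that
$|\E e^{\ii\xi P(X)}-\E e^{\ii\xi P(U)}|\le\eta$ for all $|\xi|\le1$. Then for every
integer $q\ge1$ and every $u\ge q$,
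\[
 \E\min\{u,|P(X)|\}^{2q}\le7^q\E P(U)^{2q}+(14u^2)^q\eta .
\]
\end{lemma}
\begin{proof}
The function $\psi(s)=1-(\sin s)/s=1-\frac12\int_{-1}^1e^{\ii\xi s}d\xi$ satisfies
$\frac17\min\{1,s^2\}\le\psi(s)\le s^2$. Also $\psi(P/u)^q$ is a combination of
the functions $e^{\ii\xi P}$ with $|\xi|\le q/u\le1$, with total mass at most
$2^q$. So the left side is at most
$(7u^2)^q\E\psi(P(X)/u)^q\le(7u^2)^q(\E(P(U)/u)^{2q}+2^q\eta)$.
\end{proof}

\begin{lemma}[Small variance]\label{lem:small}
There is an explicit generator with seed length $O(m^2L\log^3L)$ that fools all
tests of total variance at most $96L$ with error $O(2^{-L})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:phase} the test is $e^{\ii P}$, where $P=\sum_i\theta_i$ has degree at
most $m$, mean zero and variance at most $M^2:=480L$. The $\theta_i$ are
independent and $\E e^{\pm20\theta_i}\le1+O(\E\theta_i^2)$. So there is an integer
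$q=O(L)$, with $q\ge L$, such that $\E e^{20|P|}\le e^{2q}$. From
$x^{2q}\le(2q/20e)^{2q}e^{20|x|}$ we get $\E P^{2q}\le(q/10)^{2q}$, and hence
\begin{equation}\label{eq:moment}
 7^q\E P^{2q}/(2q)!\le4^{-q}.
\end{equation}

Take $\varphi$ from Theorem~\ref{thm:fold} with $r=m$, and with
$L'=C'mL\log^2L$ in place of $L$, for a large constant $C'$. As $L'\le L^4$, the
corresponding $\Lambda$ is $2^{O(m\log^2L)}$, with a constant independent of $C'$.
The generator is $\varphi(y')$, where $y'$ is $2qm$-wise independent. The seed
length is $O(mL'\log L'+qm\log(M\Lambda))=O(m^2L\log^3L)$.

Call $\varphi$ good if $\|P_\varphi\|_2\le\Lambda M$. This fails with probability
at most $2^{-L'}$. Let $u=(4q)^m(\Lambda M)^2$. For good $\varphi$,
Fact~\ref{fact:hyp} gives $\E_yP_\varphi^{4q}\le u^{2q}$. Using
$x^{2q}\le\min\{u,|x|\}^{2q}+x^{4q}/u^{2q}$ and Lemma~\ref{lem:transfer},
\[
 \E_\varphi\bigl[\mathbf 1_{\rm good}\E_yP_\varphi^{2q}\bigr]
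 \le7^q\E P^{2q}+(14u^2)^q2^{-L'}+1\le7^q\E P^{2q}+2 .
\]
The last step holds for large $C'$, because $q\log u=O(mL\log^2L)$.

Under $y$ and $y'$, the first $2q$ moments of $P_\varphi$ agree. By Taylor's
theorem, replacing $y$ by $y'$ changes $\E e^{\ii P_\varphi}$ by at most
$2\E_yP_\varphi^{2q}/(2q)!$. By~\eqref{eq:moment}, good foldings contribute
$O(2^{-L})$ to the error. The first part of Theorem~\ref{thm:fold} finishes the
proof.
\end{proof}

For larger variance we use the generator of~\cite{GKM18}. It fools all products
$\prod_{j\le B}g_j(y_j)$ of functions from $\B$ to the unit disk, with error $\eta$
and seed length $O(\log(B/\eta)(\log\log(B/\eta))^2)$. Fix
$W_0=2^{C_0m\log^2L}$ for a large constant $C_0$. Then each of the quantities
$12^m$, $L^{O(m)}$ and $\Lambda$ that appear below is at most $W_0^{0.001}$.

\begin{lemma}[Almost linear phases]\label{lem:linear}
Let $W_0\le W\le2^L$. There is an explicit generator with seed length
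$O(mL\log^2L)$ that fools $e^{\ii(P_1+P_2)}$ with error $O(2^{-6L})$ whenever
$P_1,P_2$ are real, $\deg P_1\le1$, $\deg P_2\le m$, $\Var(P_1+P_2)\le W^2$ and
$\|P_2\|_2\le W^{-0.09}$.
\end{lemma}

\begin{proof}
Take $\varphi$ from Theorem~\ref{thm:fold} with $r=m$, $M=W$, and $6L$ in place of
$L$. It has $B=W^{O(1)}$ variables, and we may assume $B\ge2$. Let
$q=120\lceil L/\log W\rceil$. The generator is $\varphi(y')$, where $y'$ comes
from~\cite{GKM18} with error $\eta=2^{-6L}B^{-mq}=2^{-O(mL)}$.

Except with probability $2^{-6L}$, the polynomial $Q=P_2\circ\varphi$ has
$\|Q\|_q\le q^{m/2}\Lambda W^{-0.09}\le W^{-0.05}$. Then $\E Q^q\le2^{-6L}$ and
$\sn Q\le B^m$. Let $\ell=P_1\circ\varphi$, which has degree at most one. We have
\[
 \Bigl|e^{\ii(\ell+Q)}-e^{\ii\ell}\sum_{j<q}(\ii Q)^j/j!\Bigr|\le Q^q .
\]
Every $\chi_S$ and every $e^{\ii\ell}\chi_S$ is a product of one-bit functions. So
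$y'$ fools both $Q^q$ and the truncated series times $e^{\ii\ell}$, with error
$O(B^{mq}\eta)$. Hence it fools $e^{\ii(\ell+Q)}$ with error $O(2^{-6L})$. Now
apply the first part of Theorem~\ref{thm:fold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
We give a list of generators such that, for each value of $V$, one of them fools
all tests of total variance $V$. Shifts preserve $V$, so the XOR of independent
samples from the list fools every test. For $V\le64L$ we use
Lemma~\ref{lem:small}. For larger $V$ we have $|\E f|\le2^{-L}$, and it suffices
to make the mean of $f$ under the generator $O(2^{-L})$ in magnitude.

The other generators have the form $Y+T\wedge Z$, where $(Y,T)$ is a
$\delta$-biased pair of density $p$ and $Z$ is independent of it. Let
$f'(x)=f(Y+T\wedge x)$. Let $v_i'$ be the variances of its factors, and
$V'=\sum_iv_i'$. We have $v_i'\le\max|f_i-\E f_i|^2\le2^mv_i$. So
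Fact~\ref{fact:tail} applies to $V'$ with $R=12^mV$. The ideal mean of $V'$ is
\[
 \mu(p)=\sum_i\sum_S|\widehat{f_i}_S|^2\bigl(1-(1-p)^{|S|}\bigr),
\]
which satisfies $pV\le\mu(p)\le mpV$ and $\mu(2p)\le2\mu(p)$.

\medskip\noindent\emph{Case $64L<V\le W_0$.}
The largest power of two $p$ with $\mu(p)\le64L$ has $\mu(p)\ge32L$, and so
$p\ge1/(mW_0)$. We put one generator on the list for each power of two
$p\in[1/(mW_0),1/2]$, with $\delta=W_0^{-O(L)}$ and with $Z$ from
Lemma~\ref{lem:small}. For the right $p$, inequality~\eqref{eq:tail} with $q=2L$
and $a=\mu(p)/2$ gives $16L\le V'\le96L$ except with probability $O(2^{-L})$. In
that event $Z$ fools $f'$ and $|\E f'|\le2^{-L}$.

\medskip\noindent\emph{Case $V>W_0$.}
We put one generator on the list for each $W=W_0^{1.1^a}\le2^L$, $a=0,1,\dots$.
It has density $p\in[W^{-0.8}/2,W^{-0.8}]$, bias $\delta=2^{-O(L)}$, and $Z$ from
Lemma~\ref{lem:linear}. Consider the one with $W<V\le W^{1.1}$. Let
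$t=\lceil L/\log W\rceil$, so that $2^L\le W^t\le4^L$. Call $f_i$ \emph{large} if
$v_i>W^{-1/4}$ and \emph{small} otherwise. There are at most $W^{1.35}$ large
factors. Each of the following holds except with probability
$O(W^{-t})+\delta W^{O(t)}=O(2^{-L})$.
\begin{enumerate}
\item $V'\ge2L$. Use~\eqref{eq:tail} with $q=20t$, $a=\mu(p)/2$ and
$\mu(p)\ge W^{0.2}/2$.
\item Fewer than $5t$ large factors are crowded. Use~\eqref{eq:count}. The ideal
mean of their number is at most $W^{1.35}m^2p^2\le W^{-0.24}$.
\item The small crowded factors have $\sum v_i'\le W^{-0.2}$. Use~\eqref{eq:tail}
with $q=40t$ and $a=W^{0.04}$ for the sum of $W^{1/4}v_i$ over these factors,
whose ideal mean is at most $1$. Then use $v_i'\le2^mv_i$.
\end{enumerate}
Suppose all three hold, and apply~\eqref{eq:phase} to the factors of $f'$. The
uncrowded factors contribute a phase of degree at most one. The small crowded
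factors contribute a phase $P_2$ with $\|P_2\|_2^2\le5W^{-0.2}$. The large crowded
factors involve at most $5tm\le10L$ bits, so their product has Fourier $1$-norm at
most $2^{5L}$. Each character in its expansion is a linear phase
$e^{\ii\pi\sum_{j\in S}x_j}$. Thus $f'$ is a combination, of total mass at most
$2^{5L}$, of functions $e^{\ii(P_1+P_2)}$ with $\deg P_1\le1$ and
$\Var(P_1+P_2)\le5\cdot2^mV+25L\le W^2$. By Lemma~\ref{lem:linear}, $Z$ fools $f'$
with error $O(2^{-L})$. Finally, $|\E f'|\le e^{-V'/2}\le2^{-L}$.

\medskip
The list has $O(m\log^2L)$ entries, each with seed length $O(m^2L\log^3L)$. Adding
the cost of the initial hashing gives the theorem.
\end{proof}

\corcomplex*

\begin{proof}
We use the reduction of~\cite{GKM18}. The test is a halfspace in the $N\le k2^m$
indicators of the events $x_{I_i}=\sigma$. By~\cite{Mur71} it can be realized with
integer weights. So we may assume that the $g_i$ are integer-valued and that their
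sum has magnitude at most $R=2^{O(N\log N)}$. The indicator of an interval in
$\mathbb Z_{2R+1}$ has Fourier $1$-norm $O(\log R)$, and each character of
$\sum_ig_i$ is a product test. Apply Theorem~\ref{thm:complex} with error
$\eps/O(N\log N)$, which changes $L$ by a constant factor.
\end{proof}

\section{Dimension reduction for polynomials}\label{sec:fold}

\thmfold*

We first show how to go from $n$ variables to $\sqrt n$.

\begin{lemma}\label{lem:step}
There is a constant $C_1$ with the following property. Let $L\ge2$, $1\le r\le L$
and $M\ge1$. Let $K$ be a power of two with $(ML^r)^{C_1}\le K\le2^L$, and let
$n=K^{16}$. There is an explicit random folding $\varphi$ into $K^8$ variables,
with seed length $O(rL)$, such that
$|\E_{\varphi,y}e^{\ii P_\varphi(y)}-\E e^{\ii P}|\le2^{-L}$ for every real $P$ of
degree at most $r$ and variance at most $M^2$.
\end{lemma}

\begin{proof}
Let $t=\lceil(L+3)/\log K\rceil$, $q=128t$ and $d=rq+4t$. For large $C_1$,
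\[
 rM^2\le K^{1/12},\qquad64t\le K^{1/32},\qquad(2q)^{r/2}\le K^{1/32},\qquad d\le K .
\]
Choose $g\colon[n]\to[K]$, $h\colon[n]\to[K^7]$ and $D\in\B^n$ independently, each
$2d$-wise independent with uniform marginals. This takes $O(d\log K)=O(rL)$ bits.
Set $\varphi(y)_j=D_j+y_{g(j),h(j)}$. We call the fibers of $g$ \emph{groups}, and
the fibers of $(g,h)$ \emph{buckets}.

\medskip\noindent\emph{Choosing the groups.}
The influences $\Inf_j=\sum_{J\ni j}\hat P_J^2$ sum to at most $rM^2\le K^{1/12}$.
Call $j$ \emph{heavy} if $\Inf_j>K^{-1/4}$ and \emph{light} otherwise. There are at
most $K^{1/3}$ heavy variables. The probability that some $t$ groups together
contain $4t$ of them is at most
\[
 K^t\,\bigl(eK^{1/3}/4t\bigr)^{4t}(t/K)^{4t}\le K^{-t}.
\]
For a fixed group, let $X$ be $K^{1/4}$ times the total influence of its light
variables. This is a sum of $2d$-wise independent terms in $[0,1]$, with mean at
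most $1$. So $\E X^s\le s^s$ for $s=64t$, and $\Pr[X>K^{1/16}]\le K^{-2t}$. By a
union bound, except with probability $2K^{-t}$ over $g$, every set $S$ of at most
$t$ groups contains at most $4t$ heavy variables and has total light influence at
most $tK^{1/16-1/4}\le K^{-1/8}$. Fix such a $g$.

\medskip\noindent\emph{Telescoping.}
For a group $\gamma$, let $A_\gamma$ be the operator that averages a function over
independent flips of the buckets of $\gamma$. Let $\Pi_\gamma$ average over all
variables of $\gamma$, and put $\Delta_\gamma=A_\gamma-\Pi_\gamma$. These operators
commute. The operator $\Delta_\gamma$ keeps a character $\chi_J$ if $J$ meets the
group $\gamma$ and meets each of its buckets in an even number of elements, and
kills it otherwise. Write $\Delta_S=\prod_{\gamma\in S}\Delta_\gamma$.

With $F=e^{\ii P}$, we have $\E_yF(\varphi(y))=(\prod_\gamma A_\gamma F)(D)$.
Substitute $A_\gamma=\Pi_\gamma+\Delta_\gamma$ for $\gamma=1,2,\dots$ in order, and
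stop expanding a term once it contains $t$ of the $\Delta_\gamma$. This gives
\[
 \prod_\gamma A_\gamma=\sum_{S\subseteq[K],\ |S|\le t}\Gamma_S\Delta_S .
\]
Here each $\Gamma_S$ is an average of shifts, and
$\Gamma_S=\prod_{\gamma\notin S}\Pi_\gamma$ when $|S|<t$. The term $S=\emptyset$
equals $\E F$. We bound the other terms, of which there are at most $K^t$.

\medskip\noindent\emph{Approximating $F$ on a few groups.}
Fix $S\ne\emptyset$. Let $P_S$ be the sum of the Fourier terms of $P$ that contain
a light variable from the groups in $S$. Then $\|P_S\|_2\le K^{-1/16}$, and
Fact~\ref{fact:hyp} gives $\|P_S\|_{2q}\le K^{-1/32}$. Put
\[
 F_0=e^{\ii(P-P_S)},\qquad Q=\sum_{j<q}(\ii P_S)^j/j!\,.
\]
Then $\deg Q\le rq$, $\|Q\|_2\le e$, and $|F-F_0Q|\le P_S^q$. The operator
$\Gamma_S\Delta_S$ is a signed combination of shifts with total mass at most $2^t$.
Every shift of $D$ is $rq$-wise independent. Hence, for every $h$,
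\begin{equation}\label{eq:rem}
 \E_D\bigl|\Gamma_S\Delta_S(F-F_0Q)(D)\bigr|\le2^t\E P_S^q\le2^tK^{-4t}.
\end{equation}
The function $F_0$ depends on the groups in $S$ only through their heavy variables.
So $F_0=\sum_\kappa c_\kappa\chi_\kappa$, where $\kappa$ ranges over the at most
$16^t$ sets of these variables, and each $c_\kappa$ is a function of the variables
outside these groups with $|c_\kappa|\le1$.

If $|S|<t$, then $\Gamma_S\Delta_S(F_0Q)$ is a polynomial of degree at most $d$ with
no constant term. Its mean under $D$ is zero.

Suppose $|S|=t$. Since $\Delta_S$ commutes with multiplication by $c_\kappa$, we
have $|\Delta_S(F_0Q)|\le\sum_\kappa|\Delta_S(\chi_\kappa Q)|$ pointwise. Each
$\Delta_S(\chi_\kappa Q)$ has degree at most $d$, so its second moment under any
shift of $D$ is the same as under the uniform distribution. Thus
\[
 \E_D\bigl|\Gamma_S\Delta_S(F_0Q)(D)\bigr|\le\sum_\kappa\|\Delta_S(\chi_\kappa Q)\|_2 .
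\]
Now we use the randomness of $h$, on which $\chi_\kappa Q$ does not depend. A
character $\chi_J$ with $|J|\le d$ survives $\Delta_S$ only if, in each of the $t$
groups, the first element of $J$ shares its bucket with another element of $J$.
This has probability at most $(d/K^7)^t\le K^{-6t}$. By Parseval's identity and
Cauchy--Schwarz,
\begin{equation}\label{eq:main}
 \E_{h,D}\bigl|\Gamma_S\Delta_S(F_0Q)(D)\bigr|\le16^t\cdot eK^{-3t}.
\end{equation}

Sum~\eqref{eq:rem} and~\eqref{eq:main} over $S$ and add the contribution of the
excluded choices of $g$. The total error is at most
$K^t(2^tK^{-4t}+16^teK^{-3t})+4K^{-t}\le5K^{-t}\le2^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
We first show that the folding of Lemma~\ref{lem:step}, run with $7L$ in place of
$L$, rarely increases norms by much. Let $\E P=0$, $\|P\|_2=1$, and $u=8(2L)^r$.
Lemma~\ref{lem:step} applies to $\xi P$ for all $|\xi|\le1$, and
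$\E P^{2L}\le(2L)^{rL}$ by Fact~\ref{fact:hyp}. So Lemma~\ref{lem:transfer} with
$q=L$ gives
\[
 \Pr_{\varphi,y}[|P_\varphi(y)|\ge u]\le(7/64)^L+14^L2^{-7L}\le2\cdot8^{-L}.
\]
If $\|P_\varphi\|_2\ge2u$, then $\Pr_y[|P_\varphi(y)|\ge u]\ge9^{-r}/2$ by
Fact~\ref{fact:hyp}. Hence
$\Pr_\varphi[\|P_\varphi\|_2\ge2u]\le4\cdot9^r8^{-L}\le4\cdot4^{-L}$. By scaling and
separating the constant term, every $P$ of degree at most $r$ satisfies
$\|P_\varphi\|_2\le(2u+1)\|P\|_2$ except with this probability.

Pad $n$ to the form $2^{2^a}$ with $2^a\le2L$, and let
$\Lambda_0=(2u+1)^{\log(2L)}=2^{O(r\log^2L)}$. Compose independent foldings from
Lemma~\ref{lem:step}, with parameters $7L$ and $M\Lambda_0$. Continue as long as
the current number of variables is at least $(M\Lambda_0(7L)^r)^{16C_1}$. Each step
takes the square root of that number, so there are at most $\log(2L)$ steps. This
gives the seed length and, for large $C$, the bound on the number of variables.

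Except with probability $4\log(2L)4^{-L}$, the norm of a fixed polynomial grows by
a factor of at most $\Lambda_0\le\Lambda$ throughout the process. This proves the
second part. Applied to $P-\E P$, it shows that the variance stays at most
$(M\Lambda_0)^2$ with the same probability. As long as it does, each step changes
the mean of $e^{\ii P}$ by at most $2^{-7L}$ on average over that step. The total
error is $O(4^{-L}\log^2L)\le2^{-L}$, which proves the first part.
\end{proof}

\end{document}
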